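\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\order}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Weierstrass points and supersingular Drinfeld modules]{Weierstrass points and supersingular Drinfeld modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p$ be a prime of $\mathbb{F}_q[T]$ of degree at least $3$. For odd $q$, Vincent proved that each supersingular $j$-invariant in characteristic $\p$ lifts to a Weierstrass point of the Drinfeld modular curve $X_0(\p)$. We deduce this, for every $q$, from the computation of one triangular determinant on the projective line. The same computation gives the analogue of the Ahlgren--Ono product formula for all such $\p$.
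\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

On a smooth projective curve of genus $g \geq 2$ in characteristic $0$, there are finitely many points at which some nonzero regular differential vanishes to order $g$ or more. These are the \emph{Weierstrass points} of the curve. For the modular curve $X_0(\ell)$ of prime level, they are closely tied to supersingular elliptic curves. Ogg \cite{ogg} found that they have supersingular reduction at $\ell$, and Rohrlich \cite{rohrlich} computed modulo $\ell$ the Wronskian modular form that detects them. Ahlgren and Ono \cite{ahlgrenono} then proved that the Weierstrass points above any given supersingular $j$-invariant have total weight $g(g-1)$.

The corresponding curve over $\mathbb{F}_q(T)$ is the Drinfeld modular curve $X_0(\p)$, where $\p$ is a prime of $\mathbb{F}_q[T]$. (Weierstrass points in positive characteristic are recalled in Section \ref{theory}.) It follows from work of Baker \cite{baker} that its Weierstrass points are supersingular at $\p$. Vincent \cite[Theorem 1.1]{vincent} established the converse for odd $q$. The purpose of this paper is to give a short proof of her theorem, with no condition on $q$:

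\begin{theorem}\label{T:main}
Let $q$ be any prime power and let $\p$ be a prime of $\mathbb{F}_q[T]$ of degree $d \geq 3$. For every supersingular Drinfeld module $\phi$ of rank $2$ over $\overline{\mathbb{F}}_{\p}$, there is a Weierstrass point of $X_0(\p)$ whose underlying Drinfeld module reduces to $\phi$ modulo $\p$.
\end{theorem}

\begin{remark}
The condition $d \geq 3$ says that $X_0(\p)$ has genus at least $2$, which is assumed in \cite{vincent} as well. For $d \leq 2$ the genus is $0$ and there are no Weierstrass points.
\end{remark}

The proof in \cite{vincent} goes through Drinfeld modular forms. It uses hyperderivatives of $u$-expansions, the Fricke involution, the trace and norm congruences of \cite{normandtrace}, and a divisibility theorem for forms of low filtration, and it treats $j=0$ separately according to the parity of $d$. None of this is needed below. Our only arithmetic input, which \cite{vincent} also uses, is that $X_0(\p)$ reduces modulo $\p$ to two lines crossing at the $g+1$ supersingular points. On either line the regular differentials reduce to the span of the forms $x^i\,dx/S(x)$, $0 \leq i<g$, where $S$ vanishes at the crossings. Their Wronskian can be read off at once, and as a section of a power of the dualizing sheaf it vanishes exactly at the crossings. A section of a line bundle on a surface has no isolated zeroes, so each of these zeroes lifts to the generic fiber.

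Keeping track of multiplicities gives more:

\begin{theorem}\label{T:product}
Let $q$ and $\p$ be as in Theorem \ref{T:main} and let $g$ be the genus of $X_0(\p)$. The $j$-invariants of the Weierstrass points of $X_0(\p)$ are integral at $\p$, and
\begin{equation*}
\prod_{P \text{ Weierstrass}} (x- j(P))^{\wt(P)} \equiv \prod_{\substack{\phi/\overline{\mathbb{F}}_{\p} \\ \phi\text{ supersingular}}}(x-j(\phi))^{g(g-1)} \pmod{\p},
\end{equation*}
where $\wt(P)$ is the weight of Definition \ref{D:weight}.
\end{theorem}

This was obtained in \cite[Theorem 1.4]{vincent} when $q$ is an odd prime and $d=3$. The exponent $g(g-1)$ is familiar from general work on limits of Weierstrass points, notably that of Esteves and Medeiros \cite{em1, em2} and of Amini, Gierczak and Richman \cite{agr}. Section \ref{previous} explains how our argument relates to theirs.

The paper is organized as follows. Section \ref{theory} recalls the Wronskian, and Section \ref{drinfeld} states the facts that we quote about $X_0(\p)$. The Wronskian is computed modulo $\p$ in Section \ref{weierstrass}, and both theorems are deduced in Section \ref{proofs}.

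\section{Wronskians and Weierstrass points in characteristic $p$}\label{theory}

The material of this section is standard; see \cite{stohrvoloch} for curves over a field and \cite{laksovthorup} for families. We include the proofs, which are short. Fix $g \geq 2$ and put $N=g(g+1)/2$.

Let $U$ be a smooth curve over a ring $B$. A \emph{coordinate} on an open subset of $U$ is a function $t$ such that $dt$ generates $\Omega^1_{U/B}$ there. Such a function is an \'etale map to $\mathbb{A}^1_B$. Hence there is a unique $B$-algebra homomorphism $E_t \colon \OO \to \OO[[\epsilon]]$ with $E_t(f) \equiv f \pmod{\epsilon}$ and $E_t(t)=t+\epsilon$. This is the Taylor expansion, and its coefficients are the \emph{Hasse derivatives}:
\begin{equation*}
E_t(f)=\sum_{n \geq 0} D_t^{(n)}(f)\,\epsilon^n = f+\frac{df}{dt}\,\epsilon+\cdots.
\end{equation*}
The \emph{Wronskian} of $\eta_1, \ldots, \eta_g \in H^0(U,\Omega^1_{U/B})$ is defined locally, writing $\eta_i=f_i\,dt$, by
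\begin{equation}\label{E:wronskian}
W(\eta_1, \ldots, \eta_g)=\det\bigl(D_t^{(n)}(f_i)\bigr)_{1 \leq i \leq g,\ 0 \leq n <g}\;(dt)^N.
\end{equation}

\begin{lemma}\label{L:wronskian}
Formula \eqref{E:wronskian} defines a global section of $(\Omega^1_{U/B})^{\otimes N}$. Its formation commutes with base change, and transforming the $\eta_i$ by a matrix over $B$ multiplies it by the determinant of that matrix.
\end{lemma}

\begin{proof}
Only the independence of the coordinate needs an argument. Let $u$ be another coordinate, and put $a=du/dt$ and $\delta=E_t(u)-u=a\epsilon+\cdots$. The uniqueness of $E_u$ shows that $E_t$ is obtained from $E_u$ by substituting $\delta$ for $\epsilon$. If $\eta_i=h_i\,du$, then $f_i=ah_i$, so
\begin{equation*}
E_t(f_i)=\sum_{n \geq 0} D_u^{(n)}(h_i)\,E_t(a)\,\delta^n, \qquad \text{where } E_t(a)\,\delta^n=a^{n+1}\epsilon^n+\cdots.
\end{equation*}
Thus the matrix for $t$ is the matrix for $u$ times a triangular matrix with diagonal $a, a^2, \ldots, a^g$. The latter has determinant $a^N$, and $a^N(dt)^N=(du)^N$.
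\end{proof}

Now let $X$ be a smooth projective irreducible curve of genus $g$ over an algebraically closed field. A positive integer $n$ is a \emph{gap} at $P \in X$ if no rational function has polar divisor $nP$. There are $g$ gaps at each point, and all but finitely many points have the same gaps. The exceptions are the \emph{Weierstrass points} of $X$. In characteristic $p$ the gaps at a general point need not be $1, \ldots, g$, which is the reason for the hypothesis in the next lemma.

\begin{lemma}\label{L:zeroes}
Let $W$ be the Wronskian of a basis of $H^0(X,\Omega^1_X)$. If $W \neq 0$, then the Weierstrass points of $X$ are exactly the zeroes of $W$.
\end{lemma}

\begin{proof}
The values $D_t^{(n)}(f_i)(P)$ are the coefficients of $f_i$ as a power series in $t-t(P)$. So $W(P) \neq 0$ if and only if no nonzero regular differential vanishes to order at least $g$ at $P$. By Riemann--Roch, this holds if and only if $h^0(gP)=1$, that is, if and only if the gaps at $P$ are $1, \ldots, g$. Since $W \neq 0$, this is the case at all but finitely many points.
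\end{proof}

\begin{definition}\label{D:weight}
In the situation of Lemma \ref{L:zeroes}, the \emph{weight} of $P$ is $\wt(P)=\order_P W$.
\end{definition}

\section{The Drinfeld setting}\label{drinfeld}

Let $A=\mathbb{F}_q[T]$ and $K=\mathbb{F}_q(T)$, and let $\p=(\pi)$ be a prime of degree $d \geq 3$. Let $L$ be the completion of the maximal unramified extension of $K_{\p}$. Its ring of integers $R$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k=\overline{\mathbb{F}}_{\p}$. We fix an arbitrary $K$-embedding $\overline{K} \subset \overline{L}$; integrality at $\p$ and reduction modulo $\p$ refer to the valuation of $\overline{L}$.

\subsection{Drinfeld modules}\label{modules}
A Drinfeld module of rank $2$ over an $A$-field is given by a twisted polynomial $\phi_T=T+a\tau+b\tau^2$ with $b \neq 0$, where $\tau$ is the $q$-power map. Over an algebraically closed field it is determined up to isomorphism by $j(\phi)=a^{q+1}/b$. A module over $k$ is \emph{supersingular} if it has no nonzero $\p$-torsion point in $k$.

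A module over $\overline{L}$ with integral invariant $j$ has the model $T+j^{1/(q+1)}\tau+\tau^2$. It therefore has good reduction, and the invariant of the reduced module is the reduction of $j$. So Theorem \ref{T:main} is a statement about $j$-invariants.

\subsection{Drinfeld modular curves}
The curve $X_0(\p)$ is the smooth compactification of the coarse moduli curve of rank $2$ Drinfeld modules with a cyclic $\p$-isogeny. It is geometrically irreducible over $K$. Its genus $g$ is $(q^d-q)/(q^2-1)$ for odd $d$ and $(q^d-q^2)/(q^2-1)$ for even $d$ \cite{gekeler}, so $g \geq 2$. We write $X=X_0(\p)_L$, and we quote the description of its reduction.

\begin{theorem}[Drinfeld \cite{drinfeld}, Gekeler {\cite[\S 5]{gekeler}}]\label{T:model}
The curve $X$ is the generic fiber of a proper flat $R$-scheme $\X$ on which $j$ extends to a morphism $\X \to \mathbb{P}^1_R$. The special fiber $\X_k$ is reduced, and is the union of two projective lines $Z$ and $Z'$ crossing transversally in a set $\Sigma$ of $g+1$ points. The map $j$ sends $\Sigma$ bijectively onto the set of supersingular $j$-invariants in $k$.
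\end{theorem}

We use three textbook properties of such a family.

\begin{enumerate}
\item The scheme $\X$ is integral of dimension $2$, and $\X \setminus \Sigma$ is smooth over $R$. It is normal, because its generic fiber is normal and its special fiber is reduced \cite[Lemma 4.1.18]{liu}.

\item The relative dualizing sheaf $\omega$ of $\X/R$ is an invertible sheaf extending $\Omega^1_{(\X \setminus \Sigma)/R}$, and
\begin{equation*}
\omega|_Z=\Omega^1_Z(\Sigma), \qquad \omega|_{Z'}=\Omega^1_{Z'}(\Sigma)
\end{equation*}
are the sheaves of differentials with at most simple poles along $\Sigma$ \cite[\S 1]{delignemumford}. Both restrictions have degree $-2+(g+1)=g-1$.

\item Since $\X$ is proper and $R$ is complete, the closure in $\X$ of a point $P \in X(\overline{L})$ meets $\X_k$ in exactly one point $\tilde{P}$. The reduction of $j(P)$ is $j(\tilde{P})$.
\end{enumerate}

\section{Weierstrass points on $X_0(\p)$}\label{weierstrass}

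\subsection{Earlier work}\label{previous}

The results mentioned in this subsection are not used in our proofs, but several of the ideas come from them.

Ogg \cite{ogg} exploited the fact that a function vanishing on one component of the special fiber has $g+1$ zeroes on the other. Armana carried his argument over to $X_0(\p)$ and concluded that the gaps at a general point are $1, \ldots, g$; see \cite[Proposition 5.1]{vincent}. Lemma \ref{L:basis} below is Ogg's argument applied to differentials, and in this form it is close to \cite[Lemma 1]{em1}. The idea of reducing a Wronskian modulo the level is Rohrlich's \cite{rohrlich}, and it also underlies \cite{ahlgrenono} and \cite{vincent}.

That a node contributes at least $g(g-1)$ to the Wronskian of the dualizing sheaf goes back, for irreducible curves, to Widland; see \cite{garcialax}. Esteves and Medeiros \cite{em1, em2} determined the limits of Weierstrass points on curves with two components meeting in general position, in characteristic $0$. For two rational components their formula \cite[Corollary 5]{em1} assigns $g(g-1)$ to each node. Amini, Gierczak and Richman \cite{agr}, building on \cite{amini}, count the Weierstrass points above suitable subsets of a Berkovich skeleton in terms of slopes of tropical linear series. Their theorem holds in positive characteristic once the general gaps are known to be $1, \ldots, g$, so together with Armana's result it provides another route to the count in Proposition \ref{P:count}.

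Our contribution is a direct argument. When both components are lines, the Wronskian can be written down in any characteristic. No theory of limit or tropical linear series is then required, and the general gaps need not be known in advance.

\subsection{The Wronskian modulo $\p$}

The $R$-module $M=H^0(\X,\omega)$ is finitely generated and torsion-free, and $M \otimes_R L=H^0(X,\Omega^1_X)$. So $M$ is free of rank $g$. Fix a basis $\eta_1, \ldots, \eta_g$.

\begin{lemma}\label{L:basis}
The restrictions of $\eta_1, \ldots, \eta_g$ to $Z$ form a basis of $H^0(Z,\Omega^1_Z(\Sigma))$, and likewise for $Z'$.
\end{lemma}

\begin{proof}
Suppose that $\eta \in M$ vanishes on $Z$. Then $\eta|_{Z'}$ is a section of an invertible sheaf of degree $g-1$ that vanishes at the $g+1$ points of $\Sigma$, so it is zero. As $\X_k$ is reduced, $\eta$ vanishes on $\X_k$, which means that $\eta \in \pi M$. Hence $M/\pi M \to H^0(Z,\Omega^1_Z(\Sigma))$ is injective. Both spaces have dimension $g$.
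\end{proof}

By Lemma \ref{L:wronskian}, $W=W(\eta_1, \ldots, \eta_g)$ is a section of $\omega^{\otimes N}$ over $\X \setminus \Sigma$. Since $\X$ is normal and $\Sigma$ has codimension $2$, it extends uniquely to a section over $\X$, which we still call $W$. Put
\begin{equation*}
m=N-g=\frac{g(g-1)}{2} \geq 1.
\end{equation*}

\begin{proposition}\label{P:reduction}
The restrictions of $W \in H^0(\X,\omega^{\otimes N})$ to $Z$ and to $Z'$ are nonzero, and each has divisor $m\Sigma$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $Z$. Choose an affine coordinate $x$ on $Z$ with $\infty \notin \Sigma$, and let $S(x)=\prod_{s \in \Sigma}(x-x(s))$. The differentials $x^i\,dx/S(x)$, $0 \leq i<g$, form a basis of $H^0(Z,\Omega^1_Z(\Sigma))$, and
\begin{equation*}
E_x\left(\frac{x^i}{S(x)}\right)=\frac{(x+\epsilon)^i}{S(x+\epsilon)}.
\end{equation*}
Work in $k(x)[\epsilon]/(\epsilon^g)$ with the basis $1,\epsilon, \ldots, \epsilon^{g-1}$. The coefficient matrix of the powers $(x+\epsilon)^i$ is triangular with diagonal entries $1$. Multiplication by $1/S(x+\epsilon)$ is triangular with diagonal entries $1/S(x)$. So the determinant in \eqref{E:wronskian} for this basis is $S(x)^{-g}$. By Lemmas \ref{L:wronskian} and \ref{L:basis}, there is $c \in k^{\times}$ such that
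\begin{equation}\label{E:key}
W|_Z=c\,\frac{(dx)^N}{S(x)^g}=c\,S(x)^m\left(\frac{dx}{S(x)}\right)^N
\end{equation}
on $Z \setminus \Sigma$, and therefore on $Z$.

Away from $\infty$, the form $dx/S(x)$ generates $\omega|_Z$, so there the divisor of $W|_Z$ is $m\Sigma$. At $\infty$ the order of $W|_Z$ is $g(g+1)-2N=0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{proofs}

Let $\mathcal{W} \subset \X$ be the zero scheme of $W$. By Proposition \ref{P:reduction},
\begin{equation}\label{E:support}
\mathcal{W} \cap \X_k=\Sigma \qquad \text{as sets.}
\end{equation}
In particular $W \neq 0$, and since $\X$ is integral, $W$ is nonzero on $X$. By Lemma \ref{L:zeroes}, the Weierstrass points of $X_0(\p)$ are the points of $\mathcal{W}(\overline{L})$. They are defined over $\overline{K}$, because $W|_X$ is a constant multiple of the Wronskian of a $K$-rational basis.

\begin{proof}[Proof of Theorem \ref{T:main}]
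Let $\phi$ be supersingular, and let $s \in \Sigma$ be the point with $j(s)=j(\phi)$. By \eqref{E:support}, $s$ lies on an irreducible component of $\mathcal{W}$. Since $\mathcal{W}$ is locally cut out by one equation, Krull's principal ideal theorem shows that this component has codimension $1$ in $\X$. It is therefore not a closed point, so by \eqref{E:support} it is not contained in $\X_k$. Hence it is the closure of a Weierstrass point $P$. Then $\tilde{P}=s$, so $j(P)$ is integral and reduces to $j(\phi)$. By Section \ref{modules}, the Drinfeld module underlying $P$ reduces to $\phi$.
\end{proof}

\subsection{A refinement with multiplicities}

\begin{proposition}\label{P:count}
Every Weierstrass point $P$ satisfies $\tilde{P} \in \Sigma$, and for each $s \in \Sigma$,
\begin{equation*}
\sum_{\tilde{P}=s} \wt(P)=g(g-1).
\end{equation*}
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{E:support}, as $\mathcal{W}$ is closed.

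The scheme $\mathcal{W}$ is proper over $R$ with finite fibers, so it is finite over $R$. Since $R$ is complete, $\mathcal{W}$ is the disjoint union over $s \in \Sigma$ of the spectra of the finite $R$-algebras $B_s=\OO_{\X,s}/(w)$, where $w$ is a local equation for $W$ at $s$. The sum to be computed is $\dim_{\overline{L}}(B_s \otimes_R \overline{L})$.

The fiber $\X_k$ is reduced and $w$ vanishes identically on neither of its components, so $(\pi,w)$ is a regular sequence in the noetherian local ring $\OO_{\X,s}$. Then so is $(w,\pi)$. Thus $B_s$ is free over $R$, and the sum equals $\dim_k (B_s/\pi B_s)$.

The completed local ring of $\X_k$ at $s$ is $k[[y,z]]/(yz)$. By Proposition \ref{P:reduction}, the image of $w$ in this ring is $y^m\alpha(y)+z^m\beta(z)$, where $\alpha$ and $\beta$ are units. The ideal it generates contains $y^{m+1}$ and $z^{m+1}$. The quotient by these two elements has basis $1, y, \ldots, y^m, z, \ldots, z^m$, and in it $w$ generates an ideal of dimension $1$. Therefore $\dim_k(B_s/\pi B_s)=2m=g(g-1)$.
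\end{proof}

\begin{proof}[Proof of Theorem \ref{T:product}]
For a Weierstrass point $P$ we have $\tilde{P} \in \Sigma$, so $j(\tilde{P}) \neq \infty$ and $j(P)$ is integral. By Proposition \ref{P:count}, the left-hand side reduces to $\prod_{s \in \Sigma}(x-j(s))^{g(g-1)}$. By Theorem \ref{T:model}, this is the right-hand side.
\end{proof}

\begin{remark}
In \cite{vincent} the weight of a non-cuspidal point is defined as the order of $W(z)(dz)^N$, where $W(z)$ is the Wronskian determinant taken with respect to the variable $z$ of the Drinfeld upper half-plane. Away from the elliptic points $z$ is an analytic coordinate on $X_0(\p)$, so the calculation in Lemma \ref{L:wronskian} shows that $W(z)(dz)^N$ is a constant multiple of the pullback of the algebraic Wronskian. The two notions of weight therefore agree.
\end{remark}

\begin{remark}
Proposition \ref{P:count} depends only on the shape of $\X_k$, and not on the characteristic of $R$ or of $k$. Applied to the Deligne--Rapoport model of $X_0(\ell)$, the same proof recovers the theorem of Ahlgren and Ono.
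\end{remark}

\end{document}
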